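\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title[Gaussian moments and the singular set]{Gaussian moments and the singular set of mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi proved that if all singularities of a mean curvature flow of closed embedded hypersurfaces in $\RR^{n+1}$ are cylindrical, then finitely many compact $(n-1)$-dimensional Lipschitz submanifolds cover the singular set, apart from a set of dimension at most $n-2$. Their argument rests on the rigidity of cylinders and the uniqueness of cylindrical blowups.

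We give a short proof that assumes neither result. The main point is an exact identity, obtained from the first variation of Gaussian area along a cubic vector field. Rigidity and uniqueness are recovered on the way.
\end{abstract}

\maketitle

\section{Introduction}

When a geometric equation has a monotonicity formula, the size of its singular set can often be estimated by soft arguments. The shape of the set is a harder matter, because it depends on how the blowups at different points and scales line up. For mean curvature flow (MCF), the most important blowups are cylinders, and the problem is to keep their axes from turning.

Throughout, a MCF is an integral Brakke flow of hypersurfaces in $\RR^{n+1}$. A singularity is \emph{cylindrical} if at least one of its tangent flows is a shrinking $\RR^k\times\Sp^{n-k}$ of multiplicity one, where $0\le k\le n-1$. Hausdorff dimension in space-time is taken with respect to the parabolic distance
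\[
\dist_P((x,t),(x',t'))=\max\{|x-x'|,\,|t-t'|^{1/2}\}\,.
\]
We give a new proof of the main theorem of Colding and Minicozzi in \cite{CM3}:

\begin{Thm}\label{t:main}
Suppose that the MCF $M_t\subset\RR^{n+1}$ begins at a closed smooth embedded hypersurface and that each of its singularities is cylindrical. Then its space-time singular set $\cS$ is covered by:
\begin{itemize}
\item finitely many compact embedded $(n-1)$-dimensional Lipschitz submanifolds, and
\item a set of dimension at most $n-2$.
\end{itemize}
\end{Thm}

The Lipschitz bound holds in the parabolic sense proven in \cite{CM3}. That is, the top stratum of $\cS$ is a finite union of graphs over compact subsets of $(n-1)$-planes in space, and the graph maps are bi-Lipschitz from the Euclidean distance to $\dist_P$. Each lower stratum is also locally a parabolic Lipschitz graph, with no exceptional set; see Theorem \ref{t:detail}.

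\subsection{Ingredients of the proof}

Let $\nu$ be the unit normal of a hypersurface $\Sigma$ and let $\phi=\vec H+x^\perp/2$, so that shrinkers are the solutions of $\phi=0$. For every unit vector $e$ we will see that
\begin{equation}\label{e:intro}
\Big|\int_\Sigma(|x|^2-2n)\,\langle\nu,e\rangle^2\,\e^{-|x|^2/4}\Big|\le C\,\|\phi\|\,,
\end{equation}
where $\|\cdot\|$ is the Gaussian $L^2$ norm. Suppose that $\Sigma$ is close to a cylinder in a large ball and that $e$ points along the axis. The weight $|x|^2-2n$ then does two jobs. Its growth keeps the tilt $\langle\nu,e\rangle$ from concentrating at infinity, where we know nothing about $\Sigma$. It also detects the Jacobi fields of the cylinder that do not come from rotations. One compactness argument now shows that the tilt is $O(\|\phi\|^{1/2})$ in $L^2$. It follows that the Gaussian area of $\Sigma$ is within $O(\|\phi\|)$ of that of the cylinder.

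The last bound is a \L ojasiewicz inequality whose exponent is just too weak to show that the rescaled flow has finite length. However, only the axis needs to be controlled. We define the axis by the Gaussian second moments of $\Sigma$. Its speed is then essentially $\|\phi\|$ times the tilt, hence $O(\|\phi\|^{3/2})$, and the weak inequality is enough to make this integrable in time. Once the axis is controlled, the Lipschitz bound follows by blowing up a pair of singular points.

\subsection{Comparison with earlier work}

The bound $\dim\cS\le n-1$ is due to White, \cite{W}. The proof of Theorem \ref{t:main} in \cite{CM3} establishes a parabolic Reifenberg property, starting from the rigidity theorem of Colding--Ilmanen--Minicozzi, \cite{CIM}, and the uniqueness theorem of \cite{CM2}. Most of the difficulty lies in these two theorems, whose proofs repeatedly extend the cylindrical region and improve the estimates on it. The finer results on the singular set by Sun--Wang--Xue, \cite{SWX}, and Fang--Li, \cite{FL}, also rely on uniqueness, in a quantitative form; cf.\ \cite{CM5}.

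Rigidity and uniqueness now have several other proofs. Zhu, \cite{Z}, expands $\phi$ to second order and uses the same extension scheme. Ghosh, \cite{G}, following ideas of Sz\'ekelyhidi, constructs comparison flows and proves non-concentration and three-annulus estimates. Bamler--Lai, \cite{BL}, use pseudolocality to reduce the flow to ordinary differential inequalities on balls of varying radius. The proof below needs no estimate for the size of the graphical region, no second order expansion of the equation and no Reifenberg theory. Its inputs are the general facts about Brakke flows in Subsection \ref{ss:flow}, interior estimates for linear elliptic equations, and the spectra and Gaussian areas of cylinders.

Some of the ideas have antecedents. The identity behind \eqref{e:intro} can be viewed as an exact form of the second order obstruction in \cite{Z}. The eigenfunction $|x|^2-2n$ is used in \cite{CM4} to prove rigidity of spheres. Estimating the tilt along the axis by the first variation goes back to Simon's work on minimal submanifolds, \cite{Si}, and Fang--Han, \cite{FH}, use this tilt to control Gaussian tails for cylinders over minimal cones. That rotation of the axis is a higher order effect also appears in \cite{BL}. The continuity argument in Lemma \ref{l:stay} is a version of the one in \cite{CIM}, and the final blowup is of the kind used in \cite{W}. To our knowledge, the use of \eqref{e:intro}, and its combination with second moments, is new.

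\section{Gaussian moments}

This section collects the standard facts that we use, proves two identities, and defines the axis of an almost cylindrical hypersurface.

\subsection{The rescaled flow}\label{ss:flow}

We identify a hypersurface $\Sigma$ with its area measure $\mu$, and write
\[
F_{x_0,\tau}(\Sigma)=(4\pi\tau)^{-\frac n2}\int\e^{-\frac{|x-x_0|^2}{4\tau}}d\mu\,,\qquad
d\gamma=(4\pi)^{-\frac n2}\e^{-\frac{|x|^2}4}d\mu\,,\qquad F(\Sigma)=\int_\Sigma d\gamma\,.
\]
The rescaled flow about $p=(x_0,t_0)$ is $\Sigma^p_s=\e^{s/2}(M_{t_0-\e^{-s}}-x_0)$. We use the following.
\begin{itemize}
\item \emph{Monotonicity} (\cite{H}, \cite{I2}, \cite{W}). $F(\Sigma^p_s)$ is non-increasing in $s$. Its limit $\Theta(p)$, the density, is upper semi-continuous in $p$. If $F$ is constant along a rescaled flow, then all slices equal one shrinker. A flow with closed smooth initial data satisfies, for some $\Lambda$,
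\begin{equation}\label{e:area}
\mu(B_r(x))\le\Lambda r^n\quad\text{for all $x$ and $r$}\,.
\end{equation}
\item \emph{Compactness} (\cite{I1}). A sequence of MCFs satisfying \eqref{e:area} has a subsequence that converges, as measures at every time, to a MCF.
\item \emph{Brakke's regularity theorem} (\cite{B}, \cite{KT}, \cite{T}). If the limit is smooth with multiplicity one on an open time interval, then the convergence there is locally smooth.
\end{itemize}
All measures below satisfy \eqref{e:area}, and constants $C$ depend only on $n$ and $\Lambda$. By \eqref{e:area}, the $\gamma$-integral of a given polynomial is uniformly bounded, has uniformly small tails, and is continuous under weak convergence of measures.

Whenever $\nu$ or $\phi$ appears, it is understood that $\Sigma$ is an integral varifold, that its mean curvature vector $\vec H$ is normal almost everywhere, and that $\|\phi\|^2=\int|\phi|^2d\gamma$ is finite. This holds for almost every slice of a rescaled flow; the normality of $\vec H$ is proven in chapter 5 of \cite{B}. The first variation formula for the vector field $\e^{-|x|^2/4}X$ reads
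\begin{equation}\label{e:first}
\int_\Sigma\Big(\frac12\langle x,X\rangle-\dv_\Sigma X\Big)\,d\gamma=\int_\Sigma\langle\phi,X\rangle\,d\gamma\,.
\end{equation}
Brakke's inequality for a rescaled flow, with test function $\e^{-|x|^2/4}g(x)\ge0$, reads
\begin{equation}\label{e:brakke}
\int_{\Sigma_b}g\,d\gamma-\int_{\Sigma_a}g\,d\gamma\le\int_a^b\!\!\int_{\Sigma_s}\big(\langle\phi,Dg\rangle-g\,|\phi|^2\big)\,d\gamma\,ds\qquad(a\le b)\,.
\end{equation}
Here $D$ is the Euclidean derivative, and $g=1$ gives the monotonicity formula. Cutting off and using \eqref{e:area}, we may take any smooth $X$ with $|X|+|DX|$ of polynomial growth in \eqref{e:first}, and any nonnegative polynomial $g$ in \eqref{e:brakke}.

\subsection{Two identities}

For a vector $e$, write $x_e=\langle x,e\rangle$, $\nu_e=\langle\nu,e\rangle$ and $\phi_e=\langle\phi,e\rangle$. Define two bilinear forms, which we also regard as matrices, by
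\[
Q(e,e')=\int_\Sigma x_e\,x_{e'}\,d\gamma\,,\qquad G(e,e')=\int_\Sigma x_e\,\phi_{e'}\,d\gamma\,.
\]
Note that $|G|\le C\|\phi\|$.

\begin{Lem}\label{l:id}
For all unit vectors $e$ and $e'$,
\begin{align}
G(e,e')&=\int_\Sigma\nu_e\,\nu_{e'}\,d\gamma+\frac12\,Q(e,e')-F(\Sigma)\,\langle e,e'\rangle\,,\label{e:id1}\\
\int_\Sigma(|x|^2-2n)\,\nu_e^2\,d\gamma&=\int_\Sigma\big\langle\phi\,,\,(|x|^2-2n)\,x_e\,e-(x_e^2-2)\,x\big\rangle\,d\gamma\,.\label{e:id2}
\end{align}
In particular, $G$ is symmetric and \eqref{e:intro} holds.
\end{Lem}

\begin{proof}
The first identity is \eqref{e:first} for $X=x_e\,e'$, whose divergence is $\langle e,e'\rangle-\nu_e\nu_{e'}$.

For the second, let $q=|x|^2-2n$ and $X=q\,x_e\,e-(x_e^2-2)\,x$. In the divergence the two terms $2x_e\langle x^T,e\rangle$ cancel, and
\begin{align*}
\dv_\Sigma X&=q\,(1-\nu_e^2)-n\,(x_e^2-2)\,,\\
\tfrac12\langle x,X\rangle&=\tfrac12\,q\,x_e^2-\tfrac12(x_e^2-2)(q+2n)=q-n\,(x_e^2-2)\,.
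\end{align*}
Thus the integrand on the left of \eqref{e:first} is $q\,\nu_e^2$.
\end{proof}

\subsection{The axis}

Fix $k\in\{0,\dots,n-1\}$, and set $m=n-k$ and $\rho=\sqrt{2m}$. For a $k$-dimensional subspace $V$, write $x=y+z$ with $y\in V$ and $z\in V^\perp$, and let $\cC_V=\{|z|=\rho\}$. The numbers $\Theta_k=F(\cC_V)$ were computed by Stone, \cite{St}, and satisfy
\begin{equation}\label{e:stone}
1<\Theta_0<\dots<\Theta_{n-1}\,.
\end{equation}
On $\cC_V$, let $\cL=\Delta-\frac12\langle y,\nabla_y\,\cdot\,\rangle$. The products of Hermite polynomials in $y$ and spherical harmonics in $z$ form an orthogonal basis of $L^2(\gamma)$. If the factors have degrees $d$ and $l$, then the product is an eigenfunction of $-\cL$ with eigenvalue
\begin{equation}\label{e:spec}
\frac d2+\frac{l\,(l+m-1)}{2m}\,.
\end{equation}

We call $\Sigma$ \emph{$\epsilon$-cylindrical} if, in the open ball $B_{1/\epsilon}$, it equals the multiplicity one normal graph of a function on some $\cC_W$, $\dim W=k$, with $C^{2,1/2}$ norm at most $\epsilon$. Outside this ball we assume only \eqref{e:area}. By the Arzel\`a--Ascoli theorem, a weak limit of $\epsilon$-cylindrical measures is $\epsilon$-cylindrical.

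For $\cC_W$ itself, the matrix $Q$ equals $2\Theta_k$ on $W$ and $\frac{2m}{m+1}\Theta_k$ on $W^\perp$. Hence, if $\Sigma$ is $\epsilon$-cylindrical with $\epsilon$ small, then $Q$ has $k$ eigenvalues near the first number and $m+1$ near the second. The \emph{axis} of $\Sigma$ is the span $V$ of the eigenvectors for the $k$ largest eigenvalues, and $P$ denotes orthogonal projection to $V$.

The axis depends on $Q$ as follows; this is a simple case of \cite{DK}.

\begin{Lem}\label{l:dk}
If $\Sigma$ and $\Sigma'$ are $\epsilon$-cylindrical and $\epsilon$ is small, then $|P'-P|\le C\,|(Q'-Q)P|$.
\end{Lem}

\begin{proof}
Choose orthonormal bases $e_i$ of $V$ and $e_j'$ of $(V')^\perp$ with $Qe_i=\lambda_ie_i$ and $Q'e_j'=\lambda_j'e_j'$. Then $\langle(Q'-Q)e_i,e_j'\rangle=(\lambda_j'-\lambda_i)\langle e_i,e_j'\rangle$, and $\lambda_i-\lambda_j'\ge1/C$. In the Hilbert--Schmidt norm, $|P'-P|^2=2\sum_{i,j}\langle e_i,e_j'\rangle^2$.
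\end{proof}

\section{Almost cylindrical hypersurfaces}

In this section we bound the tilt and the Gaussian area of a single $\epsilon$-cylindrical $\Sigma$ in terms of $\|\phi\|$. No flow is involved.

Let $V$ be the axis of $\Sigma$, let $\cC=\cC_V$, and let $K_R=\cC\cap\{|y|<R\}$. As $\epsilon\to0$, the distance from $V$ to $W$ tends to zero. So, for fixed $R$ and small $\epsilon$, the part of $\Sigma$ in $B_{1/\epsilon}\cap\{|y|<R\}$ is a graph $|z|=\rho+v$ over $K_R$, and the $C^2$ norm of $v$ tends to zero with $\epsilon$. Let $\nabla_S$ be the gradient along the sphere. On the graph, the outward normal and the Gaussian measure satisfy
\begin{equation}\label{e:graph}
P\nu=-\frac{\nabla_yv}{\omega}\,,\qquad
d\gamma=\omega\,\Big(1+\frac v\rho\Big)^m\e^{-\frac{\rho v}2-\frac{v^2}4}\,d\gamma_\cC\,,
\end{equation}
where $\omega^2=1+|\nabla_yv|^2+(1+v/\rho)^{-2}|\nabla_Sv|^2$. Moreover, $\langle\phi,\nu\rangle$ is a smooth function of the base point and of $(v,\nabla v,\nabla^2v)$ that vanishes for $v\equiv0$. Its linearization at zero is the second variation operator $\cL+|A|^2+\frac12=\cL+1$ of the cylinder; see \cite{CM1}.

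\subsection{The tilt}

The next proposition is the main estimate of the paper.

\begin{Pro}\label{p:tilt}
There is $\epsilon=\epsilon(n,\Lambda)>0$ so that every $\epsilon$-cylindrical $\Sigma$ satisfies
\begin{equation}\label{e:tilt}
\int_\Sigma(1+|x|^2)\,|P\nu|^2\,d\gamma+\|v\|^2_{W^{1,2}(K_1)}\le C\,\|\phi\|\,.
\end{equation}
\end{Pro}

\begin{proof}
Summing \eqref{e:id2} over an orthonormal basis of $V$ gives
\begin{equation}\label{e:sum}
\int_\Sigma(|x|^2-2n)\,|P\nu|^2\,d\gamma\le C\,\|\phi\|\,.
\end{equation}
It therefore suffices to bound
\[
a^2=\int_\Sigma|P\nu|^2\,d\gamma+\|v\|^2_{W^{1,2}(K_1)}
\]
by $C\|\phi\|$. If this is impossible, there are $\frac1i$-cylindrical $\Sigma_i$ with $a_i^2>i\,\|\phi_i\|$. Rotate them so that they have the same axis $V$. Then $v_i\to0$ in $C^2_{\rm loc}(\cC)$. The $a_i$ are bounded, so both $\|\phi_i\|/a_i^2$ and $\|\phi_i\|/a_i$ tend to zero.

\vskip1mm
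\emph{Step 1: A limiting Jacobi field.} Let $w_i=v_i/a_i$ and fix $R>1$. The $w_i$ are bounded in $L^2(K_1)$, and by \eqref{e:graph} the $\nabla_yw_i$ are bounded in $L^2(K_R)$. The Poincar\'e inequality in the $y$ variables then bounds $w_i$ in $L^2(K_R)$.

Integrating the linearization along the segment from $0$ to $v_i$ gives $L_iw_i=\langle\phi_i,\nu_i\rangle/a_i$, where the $L_i$ are linear second order operators whose coefficients are continuous and converge locally uniformly to those of $\cL+1$. The right side tends to zero in $L^2_{\rm loc}$. By the interior $W^{2,2}$ estimate (theorem 9.11 in \cite{GT}), a subsequence of $w_i$ converges weakly in $W^{2,2}_{\rm loc}$, and strongly in $W^{1,2}_{\rm loc}$, to a solution of
\[
(\cL+1)\,w=0\quad\text{on }\cC\,.
\]
In particular, $w$ is smooth, and $f_i=P\nu_i/a_i$ converges to $-\nabla_yw$ in $L^2_{\rm loc}$.

\vskip1mm
\emph{Step 2: Passing to the limit in the identities.} We claim that
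\begin{gather}
\int_\cC|\nabla_yw|^2\,d\gamma+\|w\|^2_{W^{1,2}(K_1)}=1\,,\label{e:a}\\
\int_\cC(|y|^2-2k)\,|\nabla_yw|^2\,d\gamma\le0\,,\label{e:b}\\
\int_\cC\langle z,e'\rangle\,\nabla_yw\,d\gamma=0\quad\text{for all }e'\in V^\perp\,.\label{e:c}
\end{gather}
By \eqref{e:sum}, $\int_{\Sigma_i}(|x|^2-2n)|f_i|^2d\gamma\le o(1)$. Since $\int_{\Sigma_i}|f_i|^2d\gamma\le1$, for large $i$ and all $R$ we get
\[
\int_{\Sigma_i\setminus B_R}|f_i|^2\,d\gamma\le\frac{2n+1}{R^2}\,.
\]
So no $L^2$ norm is lost at infinity, which proves \eqref{e:a}. The weight $|x|^2-2n$ is positive outside a fixed ball and equals $|y|^2-2k$ on $\cC$, so Fatou's lemma gives \eqref{e:b}. Finally, if $e\in V$ and $e'\in V^\perp$ are unit vectors, then $Q_i(e,e')=0$ by the definition of the axis. Hence \eqref{e:id1} gives
\[
\Big|\int_{\Sigma_i}\langle f_i,e\rangle\,\langle\nu_i,e'\rangle\,d\gamma\Big|\le C\,\frac{\|\phi_i\|}{a_i}\to0\,.
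\]
Since $\nu_i\to z/\rho$ locally uniformly, this proves \eqref{e:c}.

\vskip1mm
\emph{Step 3: The limit vanishes.} Let $u=\partial_{y_j}w$. Differentiating the equation for $w$ gives $\cL u=-\frac12u$, and $u\in L^2(\gamma)$ by \eqref{e:a}. Testing this equation against cutoffs of the basis eigenfunctions shows that $u$ lies in the $\frac12$-eigenspace. By \eqref{e:spec}, this means that $u=\langle b,y\rangle+\langle c,z\rangle$ for some $b\in V$ and $c\in V^\perp$, and \eqref{e:c} forces $c=0$. The normalized Gaussian has second and fourth moments $2$ and $12$ in each variable, so
\[
\int_\cC(|y|^2-2k)\,\langle b,y\rangle^2\,d\gamma=4\int_\cC\langle b,y\rangle^2\,d\gamma\,.
\]
Summing over $j$ and using \eqref{e:b}, we conclude that $\nabla_yw=0$. (When $k=0$, this is vacuous.) Thus $w$ is a function on the sphere with $\Delta w=-w$. The eigenvalues of the sphere are $0,\frac12,\frac{m+1}m,\dots$, so $w=0$. This contradicts \eqref{e:a}.
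\end{proof}

\subsection{The Gaussian area}

Small tilt makes $\Sigma$ almost invariant along its axis, in the spirit of Allard's constancy lemma, \cite{A}. Its Gaussian area can therefore be computed in the slab $\{|y|<1\}$.

\begin{Pro}\label{p:area}
There is $\epsilon=\epsilon(n,\Lambda)>0$ so that every $\epsilon$-cylindrical $\Sigma$ satisfies
\begin{equation}\label{e:loj}
|F(\Sigma)-\Theta_k|\le C\,\|\phi\|\,.
\end{equation}
\end{Pro}

\begin{proof}
Fix a smooth radial function $\zeta(y)$, compactly supported in $\{|y|<1\}$, with $\int_\cC\zeta^2d\gamma=\Theta_k$. We first show that
\begin{equation}\label{e:slab}
\Big|F(\Sigma)-\int_\Sigma\zeta^2\,d\gamma\Big|\le C\,\|\phi\|\,.
\end{equation}
If $k=0$, then $\zeta=1$ and there is nothing to prove. Otherwise, let $r=|y|$ and $Y=h(r)\,y$, where
\[
h(r)=r^{-k}\,\e^{r^2/4}\int_0^r(\zeta^2(\tau)-1)\,\tau^{k-1}\e^{-\tau^2/4}\,d\tau\,.
\]
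This vector field is smooth (substitute $\tau=r\tau'$), and its Euclidean divergence satisfies
\[
\dv Y-\tfrac12\langle x,Y\rangle=kh+rh'-\tfrac12r^2h=\zeta^2-1\,.
\]
By the normalization of $\zeta$, for $r\ge1$ the integral defining $h$ equals $\int_r^\infty\tau^{k-1}\e^{-\tau^2/4}d\tau$. So $h=O(r^{-2})$, and the last equation shows that $rh'$ is bounded. Thus $Y$ and $DY$ are bounded. Since $Y$ depends only on $y$ and takes values in $V$,
\[
|\dv Y-\dv_\Sigma Y|=|\langle D_\nu Y,\nu\rangle|\le C\,|P\nu|^2\,.
\]
Now \eqref{e:first} and \eqref{e:tilt} give \eqref{e:slab}.

In the slab, $\Sigma$ consists of the graph $\Gamma$ over $K_1$ and a remainder $\Sigma'$ on which $|z|^2\ge\epsilon^{-2}-1$. We may assume that $\epsilon^{-2}-1>18n$. Since $m/\rho=\rho/2$, the density in \eqref{e:graph} is $1+O(v^2+|\nabla v|^2)$. So \eqref{e:tilt} gives
\[
\Big|\int_\Gamma\zeta^2\,d\gamma-\Theta_k\Big|\le C\,\|\phi\|\,.
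\]
For the remainder, let $X=\chi(|z|)\,\zeta^2z$, where $\chi=0$ on $[0,2\rho]$ and $\chi=1$ on $[3\rho,\infty)$. This field vanishes near $\Gamma$. On $\Sigma'$ we have $\langle x,X\rangle=\zeta^2|z|^2$ and, because $D\zeta\in V$ is orthogonal to $z$,
\[
\dv_\Sigma X=\zeta^2\dv_\Sigma z-2\zeta\,\langle D\zeta,\nu\rangle\langle z,\nu\rangle
\le n\,\zeta^2+\tfrac14\,\zeta^2|z|^2+C\,|P\nu|^2\,.
\]
Therefore \eqref{e:first} and \eqref{e:tilt} give
\[
\int_{\Sigma'}\zeta^2\,d\gamma\le\int_{\Sigma'}\Big(\frac{|z|^2}4-n\Big)\,\zeta^2\,d\gamma\le C\,\|\phi\|\,.
\]
Combining the estimates on $\Gamma$ and $\Sigma'$ with \eqref{e:slab} completes the proof.
\end{proof}

From now on, $\epsilon$ is fixed so that Lemma \ref{l:dk} and Propositions \ref{p:tilt} and \ref{p:area} apply. The case $\phi=0$ is the rigidity of cylinders, first proven in \cite{CIM}:

\begin{Cor}\label{c:rigid}
An $\epsilon$-cylindrical shrinker is a multiplicity one cylinder $\cC_V$.
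\end{Cor}

\begin{proof}
By \eqref{e:tilt}, $\Sigma$ contains $K_1$ and each $e\in V$ is tangent to $\Sigma$ almost everywhere. For compactly supported $g$ we get $\int D_eg\,d\mu=\int\dv_\Sigma(ge)\,d\mu=-\int g\,\langle\vec H,e\rangle\,d\mu=0$. So $\Sigma$ is invariant under translation along $V$, and it contains $\cC_V$. By \eqref{e:loj}, it has no further mass.
\end{proof}

\section{Cylindrical tangent flows}

We now apply the estimates of the previous section to the slices of a rescaled flow. We first bound the total rotation of the axis. We then show that this bound applies uniformly near each cylindrical singularity.

\subsection{The motion of the axis}

\begin{Pro}\label{p:axis}
Suppose that a rescaled flow $\Sigma_s$ is $\epsilon$-cylindrical, with $F(\Sigma_s)\ge\Theta_k$, for all $s\ge s_0$. Then
\begin{equation}\label{e:axis}
|P(s')-P(s)|\le C\,(s-s_0)^{-1/2}\quad\text{for }s'\ge s>s_0\,.
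\end{equation}
\end{Pro}

\begin{proof}
The claim is trivial if $s-s_0<1$. Otherwise, after increasing $s_0$ by less than one and translating time, we may assume that $s_0=0$ and that $s=N$ is a positive integer.

The function $E=F(\Sigma_\cdot)-\Theta_k$ is nonnegative and non-increasing. By \eqref{e:brakke} and \eqref{e:loj}, $E'\le-\|\phi\|^2\le-E^2/C$ almost everywhere. As long as $E>0$, the monotone function $1/E$ thus has derivative at least $1/C$ almost everywhere. Hence
\begin{equation}\label{e:decay}
E(\sigma)\le C/\sigma\quad\text{for }\sigma>0\,.
\end{equation}
Let $\delta_j=E(j)-E(j+1)$. We will show that
\begin{equation}\label{e:step}
|P(b)-P(j)|\le C\,\delta_j^{3/4}\quad\text{for }b\in[j,j+1]\,.
\end{equation}

\emph{Proof of \eqref{e:axis} assuming \eqref{e:step}}: H\"older's inequality and \eqref{e:decay} give
\[
\sum_{J\le j<2J}\delta_j^{3/4}\le J^{1/4}E(J)^{3/4}\le C\,J^{-1/2}\,.
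\]
Sum this over $J=N,2N,4N,\dots$.

\vskip1mm
\emph{Proof of \eqref{e:step}}: Write $\delta=\delta_j$, so that $\int_j^{j+1}\|\phi\|^2\,d\sigma\le\delta\le C$. For a polynomial $g$, let
\[
\cD(g)=\int_j^b\!\!\int_{\Sigma_\sigma}\langle\phi,Dg\rangle\,d\gamma\,d\sigma-\int_{\Sigma_b}g\,d\gamma+\int_{\Sigma_j}g\,d\gamma\,.
\]
This is linear in $g$, and by \eqref{e:brakke} it is nonnegative when $g\ge0$. We have $\cD(1)\le\delta$ and, by \eqref{e:area}, $\cD(|x|^8)\le C$. For unit vectors $e,e'$ and any $R>0$, we have $|x_ex_{e'}|\le R^2+R^{-6}|x|^8$. Therefore
\[
|\cD(x_ex_{e'})|\le\inf_{R>0}\,(R^2\delta+CR^{-6})\le C\,\delta^{3/4}\,.
\]
Since $G$ is symmetric, this says that
\begin{equation}\label{e:Q}
\Big|Q(b)-Q(j)-2\int_j^bG(\sigma)\,d\sigma\Big|\le C\,\delta^{3/4}\,.
\end{equation}
Using only $|G|\le C\|\phi\|$ and Lemma \ref{l:dk}, we get $|P(b)-P(j)|\le C\delta^{1/2}$ for all $b\in[j,j+1]$.

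In the directions of the axis, $G$ is smaller. Indeed, $\phi$ is normal, so $|P\phi|=|\phi|\,|P\nu|$, and \eqref{e:tilt} gives
\[
|GP|\le\int|x|\,|P\nu|\,|\phi|\,d\gamma\le C\,\|\phi\|^{3/2}\,.
\]
Thus, for almost every $\sigma\in[j,j+1]$,
\[
|G(\sigma)P(j)|\le|G(\sigma)P(\sigma)|+|G(\sigma)|\,|P(\sigma)-P(j)|\le C\,\|\phi\|^{3/2}+C\,\delta^{1/2}\|\phi\|\,.
\]
By H\"older's inequality, the integral of the right side over $[j,j+1]$ is at most $C\delta^{3/4}$. So \eqref{e:Q} gives $|(Q(b)-Q(j))P(j)|\le C\delta^{3/4}$, and \eqref{e:step} follows from Lemma \ref{l:dk}.
\end{proof}

\subsection{Nearby singularities}

Let $M_t$ be as in Theorem \ref{t:main}. Let $\cS^k$ be the set of points where some tangent flow is a multiplicity one shrinking $\RR^k\times\Sp^{n-k}$. Then $\cS=\cS^0\cup\dots\cup\cS^{n-1}$, and $\Theta=\Theta_k$ on $\cS^k$.

We will use the following observation twice. If $p_i\to p$ and $\sigma$ is fixed, then
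\begin{equation}\label{e:same}
\text{there are $\sigma_i\to\sigma$ with }\Sigma^{p_i}_{\sigma_i}\to\Sigma^p_\sigma\,.
\end{equation}
Namely, choose $\sigma_i$ so that all of these are rescalings of the same slice $M_t$.

\begin{Lem}\label{l:stay}
Let $p\in\cS^k$.
\begin{enumerate}
\item If $p_i\to p$ in $\cS^k$ and $s_i\to\infty$, then a subsequence of the flows $s\mapsto\Sigma^{p_i}_{s_i+s}$ converges to a constant flow, whose slice is a shrinker.
\item There are a neighborhood $U$ of $p$ and a time $s_0$ so that $\Sigma^{p'}_s$ is $\epsilon$-cylindrical for all $p'\in U\cap\cS^k$ and $s\ge s_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
For fixed $s$ and $\sigma$ and large $i$, monotonicity and \eqref{e:same} give
\[
\Theta_k\le F(\Sigma^{p_i}_{s_i+s})\le F(\Sigma^{p_i}_{\sigma_i})\to F(\Sigma^p_\sigma)\,.
\]
The last term tends to $\Theta_k$ as $\sigma\to\infty$. So $F$ is constant along any limit flow, and (1) follows from compactness and monotonicity.

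Next, we claim that if $p'\in\cS^k$ is close enough to $p$ and $s$ is large enough, then
\begin{itemize}
\item[($\star$)] if $\Sigma^{p'}_s$ is $\epsilon$-cylindrical, then so is $\Sigma^{p'}_{s'}$ for all $s'\in[s,s+1]$.
\end{itemize}
Otherwise, apply (1) to a sequence of counterexamples $p_i\to p$, $s_i\to\infty$. The limiting shrinker is $\epsilon$-cylindrical, so it is a multiplicity one cylinder by Corollary \ref{c:rigid}. By Brakke's theorem the convergence is locally smooth. Hence ($\star$) holds for large $i$, a contradiction.

Some tangent flow at $p$ is a cylinder. So, by Brakke's theorem again, there are arbitrarily large $s_0$ for which $\Sigma^p_s$, $|s-s_0|\le1$, is smoothly as close as we like to a cylinder in $B_{2/\epsilon}$. Fix such an $s_0$ in the range where ($\star$) holds. For $p'$ near $p$, the slice $\Sigma^{p'}_{s_0}$ differs from one of these by a small translation and dilation, so it is $\epsilon$-cylindrical. Iterating ($\star$) gives (2).
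\end{proof}

We can now prove the uniqueness theorem of \cite{CM2}, in a form that allows the base point to move; cf.\ \cite{CM5}.

\begin{Thm}\label{t:unique}
For each $p\in\cS^k$ there is a $k$-dimensional subspace $V_p$ so that $\Sigma^{p_i}_{s_i}\to\cC_{V_p}$ whenever $p_i\to p$ in $\cS^k$ and $s_i\to\infty$.
\end{Thm}

\begin{proof}
Let $U$ and $s_0$ be given by Lemma \ref{l:stay}. For $p'\in U\cap\cS^k$, write $P^{p'}(s)$ for the projection to the axis of $\Sigma^{p'}_s$. Proposition \ref{p:axis} applies to all of these flows, with the same $s_0$. In particular, $P^p(s)$ converges to the projection to a subspace $V_p$.

By Lemma \ref{l:stay} and Corollary \ref{c:rigid}, every subsequence of $\Sigma^{p_i}_{s_i}$ has a further subsequence that converges to a cylinder $\cC_W$. The axis is continuous under weak convergence by Lemma \ref{l:dk}, so $P^{p_i}(s_i)$ converges to the projection $P_W$ to $W$. Fix $\sigma>s_0$ and let $\sigma_i$ be as in \eqref{e:same}. Then \eqref{e:axis} gives
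\[
|P_W-P^p(\sigma)|=\lim_{i\to\infty}|P^{p_i}(s_i)-P^{p_i}(\sigma_i)|\le C\,(\sigma-s_0)^{-1/2}\,.
\]
Letting $\sigma\to\infty$ shows that $W=V_p$.
\end{proof}

\section{The structure of the singular set}

The next theorem describes every stratum. It says that, near $p$, the set $\cS^k$ is a graph over a subset of $V_p$ with arbitrarily small parabolic Lipschitz constant.

\begin{Thm}\label{t:detail}
Let $p\in\cS^k$, and write points of space-time as $(y+z,t)$ with $y\in V_p$ and $z\in V_p^\perp$. For each $\eta>0$, there is a neighborhood $U$ of $p$ so that any two points $(y+z,t)$ and $(y'+z',t')$ of $U\cap\cS^k$ satisfy
\begin{equation}\label{e:lip}
|z-z'|+|t-t'|^{1/2}\le\eta\,|y-y'|\,.
\end{equation}
\end{Thm}

\begin{proof}
Suppose that \eqref{e:lip} fails for pairs $p_i,p_i'\in\cS^k$ that converge to $p$. Label them so that $p_i'$ is not later than $p_i$, and let $r_i=\dist_P(p_i,p_i')>0$. Translate $p_i$ to the origin and dilate parabolically by $1/r_i$ to get flows $M^i_t$. By Theorem \ref{t:unique},
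\[
M^i_t\to\sqrt{-t}\;\cC_{V_p}\quad\text{for every }t<0\,.
\]
After passing to a subsequence, the images $(x_i,t_i)$ of $p_i'$ converge to a point $(\bar x,\bar t)$, with $\bar t\le0$, at parabolic distance one from the origin. Writing $\bar x=\bar y+\bar z$, we have
\begin{equation}\label{e:bad}
|\bar z|+|\bar t|^{1/2}\ge\eta\,|\bar y|\,.
\end{equation}
For each $t<\bar t$, monotonicity at $(x_i,t_i)$ gives
\[
\Theta_k\le\lim_{i\to\infty}F_{x_i,t_i-t}(M^i_t)=F_{\bar x,\bar t-t}\big(\sqrt{-t}\;\cC_{V_p}\big)\,.
\]
So the shrinking cylinder has density at least $\Theta_k>1$ at $(\bar x,\bar t)$. But its density is at most one at negative times, and is zero off the axis at time zero. Hence $\bar t=0$, $\bar z=0$ and $|\bar y|=1$. This contradicts \eqref{e:bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $p\in\cS^k$, let $U$ be a compact neighborhood given by Theorem \ref{t:detail} with $\eta=1$. By \eqref{e:lip}, the coordinate $y$ is one-to-one on $U\cap\cS^k$. So this set is the image of a map
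\begin{equation}\label{e:param}
y\mapsto(y+z(y),\,t(y))\,,\qquad y\in\Omega\subset V_p\,,
\end{equation}
and \eqref{e:lip} shows that the map is bi-Lipschitz from the Euclidean distance to $\dist_P$. Countably many such sets cover $\cS^k$, so $\cS^k$ has dimension at most $k$. In particular, $\cS^0\cup\dots\cup\cS^{n-2}$ has dimension at most $n-2$.

The closed set $\cS$ is compact, since the flow is smooth for a short time, stays in a fixed ball, and vanishes in finite time. By \eqref{e:stone}, $\cS^{n-1}=\cS\cap\{\Theta\ge\Theta_{n-1}\}$. This is compact because $\Theta$ is upper semi-continuous. Thus $\cS^{n-1}$ is the union of finitely many of the graphs \eqref{e:param}, each over a compact set $\Omega$.

Since $\Omega$ is bounded, both $z$ and $t$ are Lipschitz on $\Omega$ in the usual sense. Extend each of their components $g$ to a closed ball in $V_p$ that contains $\Omega$, by McShane's formula $\inf_{y'\in\Omega}\,(g(y')+\operatorname{Lip}(g)\,|y-y'|)$. The graphs of these extensions are finitely many compact embedded $(n-1)$-dimensional Lipschitz submanifolds, and they cover $\cS^{n-1}$.
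\end{proof}

\end{document}
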